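# A short proof that every container has a derivative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joram and Veltri proved that the derivative of containers, defined by removing an isolated position, is right adjoint to multiplication by the identity container. No truncation or decidability hypothesis is needed. We give a short proof: the two hom-types of the adjunction are the same subtype of one type of triples, and every required equation then holds by computing triples. We also give short proofs of their theorems on the chain rule and on least fixpoints, and settle two questions they left open.

## 1. Statement and background

We work in intensional Martin-Löf type theory with a universe, η-rules for Σ and Π, function extensionality and, from §4 on, W-types. We do not assume univalence, so the results hold in particular in the univalent setting of [JV].

We use only elementary facts from [HoTT, Chapters 2–5]. A map is an equivalence when its fibres are contractible, and an embedding when they are propositions. Being an equivalence is a proposition. Elements of a subtype are equal if their underlying elements are equal.

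A *container* $F=(S\triangleleft P)$ consists of a type $S$ of shapes and a family $P$ of position types over $S$. For $G=(T\triangleleft Q)$, the type of *linear morphisms* is
$$(F\multimap G):=\prod_{s:S}\sum_{t:T}(P_s\simeq Q_t).$$
Containers and linear morphisms form a *wild category*: the category laws hold, but hom-types need not be sets. In [JV] a morphism is presented as a shape map together with the inverse equivalences $Q_t\simeq P_s$, which gives an isomorphic wild category.

A point $y:Y$ is *isolated* if $y=z$ is decidable for every $z:Y$. Write $Y^\circ$ for the type of isolated points. Put $Y\setminus y:=\sum_{z:Y}(y\ne z)$, with inclusion $\iota:Y\setminus y\to Y$. Write $\star$ for the added point of $X+1$. Define
$$F^+:=(s:S\;\triangleleft\;P_s+1),\qquad \partial G:=\Big((t,y):\sum_{t:T}Q_t^\circ\;\triangleleft\;Q_t\setminus y\Big).$$
The container $F^+$ is $F\otimes\mathsf{Id}$, with $S\times1$ written as $S$. The functor $(-)^+$ replaces each position equivalence $u$ by $u+1$.

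**Theorem 1 (Joram–Veltri).** *The operation $\partial$ extends to an endofunctor of the wild category of all containers, right adjoint to $(-)^+$. That is, there is an equivalence*
$$(F^+\multimap G)\simeq(F\multimap\partial G)$$
*natural in $F$ and $G$, and there are a natural unit and counit satisfying both triangle identities. This restricts to an ordinary adjunction on containers whose shapes and positions are sets.*

### Previous work

McBride [M] identified derivatives with one-hole contexts. Abbott, Altenkirch, Ghani and McBride [AAGM] proved the bijection of hom-sets, the chain rule and the fixpoint rule when positions have decidable equality. Walker [W] gave a categorical account under a decidability condition.

The unrestricted theorem is due to Joram and Veltri [JV, §3.1], and theirs is the only earlier proof I know. They first develop lemmas on how isolation and removal interact with equivalences, embeddings and sums. From these they build the functor, the unit and the counit separately. They then construct the naturality and triangle fillers by extensionality, with the details in Cubical Agda. They derive the natural hom-equivalence last, remarking that it would otherwise be "somewhat tedious to establish".

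### What is new

The main contribution is the proof of Theorem 1 in §2. Apart from Hedberg's argument, it needs one lemma, which is a logical equivalence between two propositions. This identifies both hom-types with the same subtype, so there are no inverse laws to verify. The functor, unit and counit are all instances of that identification, and their equations hold by reflexivity on underlying data.

Sections 3–5 are not needed for Theorem 1. They prove the remaining statements labelled as theorems in [JV]:

- The chain rule comes from the same lemma, without separate results on isolation and removal in Σ-types.
- Initiality of least fixpoints needs neither univalence nor cube filling.
- One fibre computation shows that the fixpoint rule is an embedding, and that it is invertible when the chain rule is.

Section 5 also settles two questions from [JV, §6]. The fixpoint rule can fail to be invertible, and derivatives with holes of an arbitrary type exist. The proofs here have not been machine-checked.

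## 2. Proof of Theorem 1

We first recall Hedberg's argument, in Palmgren's local form [P]. Let $y$ be isolated. Deciding $y=z$ gives a map $c_z:(y=z)\to(y=z)$ all of whose values are equal. Path induction gives $p=c_y(\mathsf{refl})^{-1}\cdot c_z(p)$ for every $p:y=z$. So $y=z$ is a proposition. Hence so are $(y=z)+(y\neq z)$ and the statement "$y$ is isolated".

**Lemma 2.** *For $g:X\to Y$ and $y:Y$, the following propositions are equivalent.*

*(a) The map $[g,y]:X+1\to Y$ is an equivalence.*

*(b) The point $y$ is isolated, $y\ne g(x)$ for all $x$, and the induced map $X\to Y\setminus y$ is an equivalence.*

*Proof.* The fibre of $[g,y]$ over $z$ is
$$\mathrm{fib}_g(z)+(y=z).$$
Since $Y\setminus y$ is a subtype of $Y$, the last clause of (b) says that $\mathrm{fib}_g(z)$ is contractible whenever $y\ne z$.

Assume (a). For each $z$, one summand is contractible and the other is empty. This decides $y=z$. If $z$ is $g(x)$, the first summand is inhabited, so $y\ne z$. If $y\ne z$, the first summand is contractible.

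Assume (b), and decide $y=z$. If it holds, the first summand is empty and the second is an inhabited proposition. If it fails, the second is empty and the first is contractible. ∎

Related decompositions of the automorphisms of $X+1$ appear in the libraries of Voevodsky [V] and Escardó [E].

**The hom-equivalence.** Consider the type of families of *triples* $(t,g,y)$,
$$\prod_{s:S}\;\sum_{t:T}\;(P_s\to Q_t)\times Q_t .$$

- A map $P_s+1\to Q_t$ is a pair $(g,y)$. So $F^+\multimap G$ is the subtype on which (a) holds for every $s$.
- A map $P_s\to Q_t\setminus y$ is a map $g$ that avoids $y$. So $F\multimap\partial G$ is the subtype on which (b) holds for every $s$.

By Lemma 2, these subtypes coincide. This gives the equivalence, which we call *transposition*. It leaves triples unchanged. Moreover, parallel morphisms of either kind are equal as soon as their triples are.

**The unit, counit and functor.** Let $\eta_F:F\multimap\partial(F^+)$ and $\varepsilon_G:(\partial G)^+\multimap G$ be the transposes of the identities. Their triples are
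$$s\mapsto(s,\mathsf{inl},\star)\qquad\text{and}\qquad(t,y)\mapsto(t,\iota,y).$$
For $b:G\multimap G'$, let $\partial b$ be the transpose of $b\circ\varepsilon_G$. If $b(t)=(t',v)$, then $\partial b$ sends the shape $(t,y)$ to $(t',vy)$ and acts on positions by restricting $v$. These are the maps defined in [JV].

**Naturality.** Let $a:F'\multimap F$, with $a(s')=(s,u)$. Let $k:F^+\multimap G$ and its transpose $h$ have triple $(t,g,y)$ at $s$. By the definition of composition, both $b\circ k\circ a^+$ and $\partial b\circ h\circ a$ have at $s'$ the triple
$$(t',\;v\circ g\circ u,\;vy).\tag{1}$$
So transposition is natural in both variables.

**The equations.** Keep this notation, and let $b'(t')=(t'',v')$. By (1), the two sides of each required equation compute to the same triple.

| Equation | Evaluated at | Triple of both sides |
|---|---|---|
| $\partial(\mathrm{id})=\mathrm{id}$ | $(t,y)$ | $(t,\ \iota,\ y)$ |
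| $\partial(b'\circ b)=\partial b'\circ\partial b$ | $(t,y)$ | $(t'',\ v'\circ v\circ\iota,\ v'(vy))$ |
| $\partial(a^+)\circ\eta_{F'}=\eta_F\circ a$ | $s'$ | $(s,\ \mathsf{inl}\circ u,\ \star)$ |
| $\varepsilon_{G'}\circ(\partial b)^+=b\circ\varepsilon_G$ | $(t,y)$ | $(t',\ v\circ\iota,\ vy)$ |
| $\varepsilon_{F^+}\circ(\eta_F)^+=\mathrm{id}$ | $s$ | $(s,\ \mathsf{inl},\ \star)$ |
| $\partial\varepsilon_G\circ\eta_{\partial G}=\mathrm{id}$ | $(t,y)$ | $(t,\ \iota,\ y)$ |

Finally, $Q_t^\circ$ and $Q_t\setminus y$ are subtypes of $Q_t$, and sets are closed under Σ and $+$. So both functors preserve set-truncated containers, between which the hom-types are sets. This proves Theorem 1. ∎

## 3. The chain rule

A linear morphism is an *embedding*, or an *equivalence*, if its shape map is one. A type is *discrete* if all its points are isolated, and a container is discrete if its position types are. The sum $F\oplus G$ has shapes $S+T$ and the inherited positions. The product $F\otimes G$ has shapes $S\times T$ and positions $P_s+Q_t$.

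Now let $F=(S\triangleleft A,P)$ have two sorts of positions, and let $G=(T\triangleleft Q)$. Define
$$F[G]:=\Big((s,f):\sum_{s:S}(P_s\to T)\;\triangleleft\;A_s+\sum_{p:P_s}Q_{fp}\Big),$$
$$\partial_0F:=\Big((s,a):\sum_sA_s^\circ\triangleleft A_s\setminus a,\;P_s\Big),\qquad
\partial_1F:=\Big((s,p):\sum_sP_s^\circ\triangleleft A_s,\;P_s\setminus p\Big).$$

**Theorem 3 (Joram–Veltri).** *There is an embedding*
$$\mathsf{chain}_{F,G}:(\partial_0F)[G]\oplus\big((\partial_1F)[G]\otimes\partial G\big)\multimap\partial(F[G]).$$
*It is an equivalence if and only if the following holds:*

> $(*)$ *For all $s:S$ and $f:P_s\to T$, both components of every isolated point of $\sum_{p:P_s}Q_{fp}$ are isolated.*

*In particular, it is an equivalence for discrete $F$ and $G$.*

Taking $A=0$ gives the unary chain rule $(\partial F)[G]\otimes\partial G\multimap\partial(F[G])$.

*Proof.* For isolated $y:Y$, Lemma 2 shows that $\rho_y:=[\iota,y]:(Y\setminus y)+1\to Y$ is an equivalence. Thus, for isolated $p:P_s$, the map $f\mapsto(f\circ\iota,fp)$ is an equivalence
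$$(P_s\to T)\simeq(P_s\setminus p\to T)\times T.$$
Its inverse is the "grafting" of [AAGM, JV].

Using this equivalence, write each shape of the source as $(s,f,y)$, where $y$ is a position of $F[G]$ over $(s,f)$ that is *split*. By this we mean one of the following:

- $y=\mathsf{inl}\,a$, with $a$ isolated;
- $y=\mathsf{inr}(p,q)$, with $p$ and $q$ isolated.

Let $g$ be the evident map from the positions over this shape to those of $F[G]$ over $(s,f)$, which forgets the inequalities. Then $[g,y]$ is an equivalence. In the first case it is $\rho_a+\mathrm{id}$, up to reordering summands. In the second it is the composite
$$A_s+\sum_{p':P_s\setminus p}Q_{fp'}+(Q_{fp}\setminus q)+1
\;\simeq\;A_s+\sum_{p':P_s\setminus p}Q_{fp'}+Q_{fp}
\;\simeq\;A_s+\sum_{p':P_s}Q_{fp'},\tag{2}$$
which applies $\rho_q$ and then reindexes along $\rho_p$.

By Lemma 2, split positions are isolated, and the triples $((s,f),g,y)$ define a morphism into $\partial(F[G])$. This is the chain rule of [JV].

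Its shape map is the inclusion of the subtype of split positions into the subtype of isolated positions. So it is an embedding, and it is an equivalence exactly when every isolated position is split. Since $\mathsf{inl}$ and $\mathsf{inr}$ are injective and have disjoint images, they preserve and reflect isolation. The condition therefore reduces to $(*)$. ∎

## 4. Least fixpoints

Let $W$ be the W-type with constructor $\sup:\sum_s(P_s\to W)\simeq W$. Define $\mu F:=(W\triangleleft L)$ by the recursion
$$L(\sup(s,f)):=A_s+\sum_{p:P_s}L(fp).$$
This family is equivalent to the inductive family of paths used in [JV]. There is an equivalence $\mathsf{in}:F[\mu F]\multimap\mu F$, given by $\mathsf{in}(s,f):=(\sup(s,f),\mathrm{id})$.

Substitution acts on a morphism $h$ as follows. Writing $h(fp)=(t_p,v_p)$, put
$$F[h](s,f):=\big((s,\lambda p.\,t_p),\ \mathrm{id}+\Sigma_pv_p\big).$$

**Theorem 4 (Joram–Veltri).** *The algebra $(\mu F,\mathsf{in})$ is initial. That is, for each $\alpha:F[G]\multimap G$, the type $\sum_{h:\mu F\multimap G}(h\circ\mathsf{in}=\alpha\circ F[h])$ is contractible.*

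*Proof.* A morphism $h$ is a section of the family $E(w):=\sum_t(L(w)\simeq Q_t)$. The value $(\alpha\circ F[h])(s,f)$ has the form $e_{s,f}(h\circ f)$, where $e_{s,f}:\prod_pE(fp)\to E(\sup(s,f))$ does not depend on $h$. So the type in question is equivalent to the type of pairs $(h,\beta)$ with
$$\beta_{s,f}:h(\sup(s,f))=e_{s,f}(h\circ f)\quad\text{for all }s,f.$$

We can now use the uniqueness argument of Awodey, Gambino and Sojakova [AGS]. Two pairs $(h,\beta)$ and $(h',\beta')$ are equal if there is a homotopy $K:h\sim h'$ such that
$$K(\sup(s,f))\cdot\beta'_{s,f}=\beta_{s,f}\cdot\mathsf{ap}_{e_{s,f}}(\mathsf{funext}(K\circ f)).\tag{3}$$
Indeed, by function extensionality and path induction we may take $h'$ to be $h$ and $K$ to be reflexivity. Then (3) says $\beta'=\beta$.

W-induction with step $e$ gives a pair $(h',\mathsf{refl})$. For any pair $(h,\beta)$, define $K$ by W-induction, taking the right side of (3) as its value at $\sup(s,f)$. Then (3) holds, so $(h,\beta)=(h',\mathsf{refl})$. ∎

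Put $C_i:=(\partial_iF)[\mu F]$ for $i=0,1$. Let $F'$ have the shapes and first-sort positions of $C_0\oplus C_1$, with second-sort positions $0$ over $C_0$ and $1$ over $C_1$. Then $F'[Y]\simeq C_0\oplus(C_1\otimes Y)$, naturally in $Y$. Hence
$$\alpha:=\partial(\mathsf{in})\circ\mathsf{chain}_{F,\mu F}$$
makes $\partial\mu F$ an $F'$-algebra. The *μ-rule* is the resulting morphism $m:\mu F'\multimap\partial\mu F$.

**Theorem 5 (Joram–Veltri).** *The μ-rule is an embedding. It is an equivalence if and only if $\mathsf{chain}_{F,\mu F}$ is. This holds when $F$ is discrete.*

*Proof.* Only shapes matter, so we use the same letters for shape types and shape maps. Since $\partial(\mathsf{in})$ is an equivalence, $\alpha$ is an embedding, and it is an equivalence exactly when the chain rule is. The algebra square for $m$ reads
$$m\circ j=\alpha\circ m^*,\qquad m^*:=\mathrm{id}_{C_0}+(\mathrm{id}_{C_1}\times m),$$
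where $j:C_0+C_1\times\mu F'\simeq\mu F'$ is the constructor.

If $m$ is an equivalence, so is $m^*$, and hence so is $\alpha$.

For the converse and the embedding claim, take fibres over a shape $d$ of $\partial\mu F$, that is, a tree with an isolated position:
$$\mathrm{fib}_m(d)\simeq\sum_{(z,\_):\mathrm{fib}_\alpha(d)}\mathrm{fib}_{m^*}(z).\tag{4}$$
If $z=\mathsf{inl}\,c$, the summand is contractible. If $z=\mathsf{inr}(c,d')$, it is equivalent to $\mathrm{fib}_m(d')$. In that case, write $z$ as $(s,f,\mathsf{inr}(p,q))$, as in §3. Then
$$d'=(fp,q),\qquad d=\alpha(z)=(\sup(s,f),\mathsf{inr}(p,q)).$$
So the tree of $d'$ is an immediate subtree of the tree of $d$.

Now apply W-induction to the tree of $d$, for all positions at once. The fibres of $\alpha$ are propositions, so by (4) the fibres of $m$ are too. If the fibres of $\alpha$ are contractible, the same induction shows that those of $m$ are contractible.

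Finally, let $F$ be discrete. By W-induction, every point of $L(w)$ is split, hence isolated. So $\mu F$ is discrete, and Theorem 3 applies. ∎

**More parameters.** Theorems 3–5 also hold with families $A^k,Q^k$ indexed by $k:I$, differentiating in an isolated index $i:I$. In each sort $k\ne i$, the position equivalence of the chain rule is the identity in the first case, and the second step of (2) in the second case. In Theorem 4, take $E(w):=\sum_t\prod_k(L^k(w)\simeq Q^k_t)$. The other arguments concern shape maps, which do not involve the sorts $k\ne i$.

## 5. Two open questions

Joram and Veltri proved the equivalence of (i) and (ii) below. They asked whether (iii) is likewise a constructive taboo, and knew no container for which the μ-rule fails to be invertible. Their singleton example can be placed inside a tree to answer this.

**Theorem 6.** *The following are equivalent:*

*(i) Every type is discrete.*

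*(ii) The unary chain rule is always an equivalence.*

*(iii) The μ-rule is always an equivalence.*

*The same holds with types restricted to sets and containers to set-truncated ones.*

*Proof.* Theorems 3 and 5 show that (i) implies (ii) and (iii). For the converses, fix $x_0:X$. The type $\sum_{x:X}(x_0=x)$ is contractible, so its point $(x_0,\mathsf{refl})$ is isolated.

Assume (ii). Apply $(*)$ to $F=(1\triangleleft X)$, $G=(x:X\triangleleft x_0=x)$ and $f=\mathrm{id}$. It follows that $x_0$ is isolated.

Assume (iii). Let $F$ have shapes $X+1$, with
$$A_x:=(x_0=x),\quad P_x:=0,\qquad A_\star:=0,\quad P_\star:=X.$$
Let $f:P_\star\to W$ send $x$ to the leaf of shape $x$. Then $L(fx)\simeq(x_0=x)$, so $\sum_xL(fx)$ has an isolated point with first component $x_0$. By Theorem 5, $(*)$ holds for $F$ and $\mu F$. So $x_0$ is isolated.

If $X$ is a set, the containers chosen here are set-truncated. ∎

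In univalent foundations, take $X=S^1$. The base point is not isolated, because its loop space is $\mathbb Z$. The last container $F$ therefore has a μ-rule that is provably not an equivalence.

Joram and Veltri also conjectured that derivatives with $H$-shaped holes exist for every type $H$, and suggested the following construction. Call $\gamma:H\to Y$ a *decidable embedding* if each of its fibres is a decidable proposition. This condition is a proposition. Put $Y\setminus\gamma:=\sum_{z:Y}\neg\,\mathrm{fib}_\gamma(z)$. Let $\partial^HG$ have shapes $(t,\gamma)$, with $\gamma:H\to Q_t$ a decidable embedding, and positions $Q_t\setminus\gamma$.

**Theorem 7.** *For every type $H$, there is a wild adjunction $-\otimes(1\triangleleft H)\dashv\partial^H$.*

*Proof.* The fibre of $[g,\gamma]:X+H\to Y$ over $z$ is $\mathrm{fib}_g(z)+\mathrm{fib}_\gamma(z)$. It is contractible exactly when one summand is contractible and the other is empty. So, as in Lemma 2, $[g,\gamma]$ is an equivalence exactly when $\gamma$ is a decidable embedding, $g$ lands in $Y\setminus\gamma$, and the induced map $X\to Y\setminus\gamma$ is an equivalence.

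The argument with triples in §2 now applies with $y$, $vy$ and $\star$ replaced by $\gamma$, $v\circ\gamma$ and $\mathsf{inr}$. ∎
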